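\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[Exceptional Sets for Oscillating Dirichlet Data]{On the Sharp Size of the Exceptional Set in Parabolic Homogenization with Oscillating Dirichlet Data}
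\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fully nonlinear parabolic equations with periodically oscillating coefficients and Dirichlet data in $C^1$ space-time domains. The homogenized boundary data is defined off an exceptional part $\Sigma$ of the lateral boundary. Zhang proved homogenization when $\Sigma$ has small Hausdorff dimension, and left the sharp hypothesis open. We show that the homogenized problem is well posed for all uniformly elliptic operators if and only if $\Sigma$ is null for every doubling measure on the lateral boundary, and that homogenization then holds. This covers every real analytic domain in dimension $d\geq2$. For fixed ellipticity constants, the critical codimension of $\Sigma$ is comparable to $(1-\lambda/\Lambda)^2$. In particular, homogenization can fail in a smooth domain whose exceptional set has measure zero.
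\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $T>0$, and let $\Omega_T=\bigcup_{0<t<T}\Omega(t)\times\{t\}$ be a bounded domain in $\R^{d+1}$, with lateral boundary $\partial_l\Omega_T$ and parabolic boundary $\partial_p\Omega_T$. This paper concerns the limit $\eps\to0$ in
\begin{equation}\label{eps}
\left\{\begin{aligned}
&\partial_tu^\eps-F\Big(D^2u^\eps,x,\frac x\eps,t,\frac t{\eps^2}\Big)=0&&\text{in }\Omega_T,\\
&u^\eps=g\Big(x,\frac x\eps,t,\frac t{\eps^2}\Big)&&\text{on }\partial_p\Omega_T.
\end{aligned}\right.
\end{equation}
The operator $F$ is uniformly elliptic with constants $\lambda\leq\Lambda$, and $F,g$ are periodic in the fast variables. Our hypotheses (F1)--(F4) and (O) are listed in Section \ref{s:ass}. Problem \eqref{eps} is said to \emph{homogenize} if $u^\eps$ converges locally uniformly in $\Omega_T$. We ask which domains have this property.

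\smallskip

The interior theory is due to Marchi \cite{M}, and oscillating Dirichlet data in half-spaces was treated by Barles and Mironescu \cite{BM}. In a general domain the difficulty comes from boundary points whose normal is rational, that is, parallel to a vector of $\Z^d$. For elliptic equations Feldman \cite{F} proved homogenization when these points form a set of small dimension. Feldman and Kim \cite{FK} showed that the homogenized data is generically discontinuous at rational directions.

Problem \eqref{eps} was studied by Zhang \cite{Z}. Let $\nu$ be the inner spatial unit normal. Let $\Gamma_1\subset\partial_l\Omega_T$ be the set where $\nu$ is irrational, and $\Gamma_2$ the set where $\nu$ is rational and locally constant and the normal speed is nonzero. (The condition on the speed is imposed in \cite[Section 3.2]{Z}.) Put
\[
\Gamma_T:=\Gamma_1\cup\Gamma_2,\qquad \Sigma:=\partial_l\Omega_T\setminus\Gamma_T .
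\]
Zhang identified homogenized data $\bar g$ such that every subsequential limit of $u^\eps$ solves
\begin{equation}\label{hom}
\left\{\begin{aligned}
&\partial_t\bar u-\bar F(D^2\bar u,x,t)=0&&\text{in }\Omega_T,\\
&\bar u=\bar g&&\text{on }\Gamma_T\cup(\Omega(0)\times\{0\}).
\end{aligned}\right.
\end{equation}
No condition is prescribed on the \emph{exceptional set} $\Sigma$. The main theorem of \cite{Z} gives uniqueness for \eqref{hom}, and hence homogenization, if $\Sigma$ has zero parabolic Hausdorff content of dimension $d\lambda/\Lambda$. The sharp hypothesis for the well-posedness of \eqref{hom} is stated there as an open problem. A related criterion, for sets $E\times(0,T)$ in cylinders with $E$ of small dimension, was obtained by Verma and Mallick \cite{VM}.

A bound on the dimension of $\Sigma$ is very restrictive. If $d\geq2$, then $\Sigma$ meets every time slice: the closed set $\{\nu=e_1\}$ has a relative boundary point in $\partial\Omega(t)$, and this point lies in $\Sigma$. So the hypothesis of \cite{Z} forces $\Lambda/\lambda<d/2$, and no domain satisfies it when $d=2$.

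\smallskip

The sharp hypothesis is of a different kind. Let $\Delta_r(z)$ be the ball of radius $r$ in $\partial_l\Omega_T$ for the parabolic distance. A Borel measure $\mu$ on $\partial_l\Omega_T$ is \emph{doubling} if, for some constant $C$,
\[
0<\mu(\Delta_{2r}(z))\leq C\mu(\Delta_r(z))<\infty\qquad\text{for all }z\in\partial_l\Omega_T,\ r>0 .
\]
A Borel set is \emph{thin} if it is null for every doubling measure. This notion is purely metric and is well studied; see \cite{Wu2,ORS}. Countable unions of thin sets are thin, and so are porous sets.

\begin{mainthm}\label{A}
Let $d\geq1$ and assume (O). The following are equivalent.
\begin{enumerate}
\item[(i)] The exceptional set $\Sigma$ is thin.
\item[(ii)] For all $0<\lambda\leq\Lambda$ and all $F,g$ satisfying (F1)--(F4), problem \eqref{hom} has exactly one bounded solution $\bar u$.
\end{enumerate}
When they hold, $u^\eps\to\bar u$ locally uniformly in $\Omega_T$ for all such $F,g$.
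\end{mainthm}

For two common classes of domains this decides the question of convergence completely.

\begin{corollary}\label{tame}
Assume (O). Suppose that $\partial_l\Omega_T$ is locally subanalytic, or that $\Omega_T$ is a cylinder over a convex set. Then \eqref{eps} homogenizes for all $F,g$, in $\Omega_T$ and in all its spatial translates, if and only if no nonempty open part of $\partial_l\Omega_T$ lies in a stationary hyperplane with rational normal. In particular, if $d\geq2$ and $\partial_l\Omega_T$ is real analytic, then \eqref{eps} always homogenizes.
\end{corollary}

When $\lambda,\Lambda$ are fixed, the exact condition for uniqueness is that $\Sigma$ be null for a family of caloric measures (Theorem \ref{fixed}). No weaker condition on size gives convergence: every compact subset of a flat face that violates it is, up to a thin set, the exceptional set of a smooth domain in which \eqref{eps} does not homogenize (Theorem \ref{fail}).

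To express this in terms of dimension, recall that $\partial_l\Omega_T$ has parabolic Hausdorff dimension $d+1$. Let $d_*(\lambda,\Lambda)$ be the supremum of the numbers $\alpha$ with the following property: if $\Sigma$ is the union of a thin set and a set of parabolic dimension less than $\alpha$, then \eqref{eps} homogenizes for all $F,g$ with constants $\lambda,\Lambda$.

\begin{mainthm}\label{B}
There are $c_d,C_d>0$, depending only on $d$, such that for all $0<\lambda\leq\Lambda$,
\[
\max\Big\{(d+1)\frac\lambda\Lambda,\ d+1-C_d\Big(1-\frac\lambda\Lambda\Big)^2\Big\}
\leq d_*(\lambda,\Lambda)\leq d+1-c_d\Big(1-\frac\lambda\Lambda\Big)^2 .
\]
Moreover $d_*\to0$ as $\lambda/\Lambda\to0$. For every $\lambda<\Lambda$ there is a $C^\infty$ domain in which $\Sigma$ has zero surface measure and \eqref{eps} fails to homogenize for some $F,g$.
\end{mainthm}

We do not determine the exact value of $d_*$ for $\lambda<\Lambda$. Nor do we claim that thinness is necessary for convergence in each individual domain; compare the half-spaces through the origin in \cite{BM}.

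\smallskip

Let us describe the mechanism. The difference of two solutions of \eqref{hom} is a subsolution of Pucci's maximal equation, and such a function is bounded by integrals of its boundary values against certain probability measures. These measures are doubling. For linear equations in Lipschitz cylinders this is a theorem of Safonov and Yuan \cite{SY}, and we give a barrier proof for moving boundaries.

The main new step is the converse. Given a doubling measure, we attach to each boundary point a family of degenerate, one-dimensional adjoint solutions carried by rays. Their superposition is uniformly parabolic because the measure is doubling. A model for this step, for divergence form equations in the plane, is the Beurling--Ahlfors extension \cite{BA,CFK}. Singular parabolic measures were constructed in \cite{FaK,KW}, and for $d=1$ Wu \cite{Wu1} found a set of full dimension which is null for all of them.

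\subsection{Outline}
Section 2 contains the hypotheses, the results that we quote, and some boundary estimates. Section 3 introduces null sets and proves a comparison principle. In Section 4 we show that the thin sets are those which are null for all ellipticity constants. Section 5 estimates the dimension of null sets, and Section 6 constructs domains without homogenization. The main theorems are deduced in Section 7.

\section{Notation, Hypotheses and Known Results}

Points are written $X=(x,t)$ with $x=(x',x_d)$, and boundary points $z=(x_z,t_z)$. We set
\[
S_r(z):=\{|x-x_z|<r,\ |t-t_z|<r^2\},\qquad \Delta_r(z):=S_r(z)\cap\partial_l\Omega_T .
\]
The parabolic dimension $\dim_{\cP}$ is the Hausdorff dimension defined by coverings with the cylinders $S_r$. We take $\partial_p\Omega_T$ to be closed. The symbol $D$ denotes spatial derivatives. Constants $c,C$ may depend on $d,\lambda,\Lambda$ and the domain, while $c_d,C_d$ depend only on $d$.

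\subsection{The hypotheses}\label{s:ass}
We work in the setting of \cite{Z}, and also allow $\lambda=\Lambda$.
\begin{itemize}
\item[(F1)] $g(x,y,t,s)$ is H\"older continuous, $F(M,x,y,t,s)$ is locally Lipschitz, and for some modulus $\varpi$,
\begin{multline*}
|F(M_1,x_1,y_1,t,s)-F(M_2,x_2,y_2,t,s)|\\
\leq\varpi\big(|M_1-M_2|+(|x_1-x_2|+|y_1-y_2|)(1+|M_1|+|M_2|)\big).
\end{multline*}
\item[(F2)] $\lambda\Tr N\leq F(M+N,\cdot)-F(M,\cdot)\leq\Lambda\Tr N$ for all $N\geq0$.
\item[(F3)] $F$ and $g$ are $\Z^{d+1}$-periodic in $(y,s)$.
\item[(F4)] $\eps F(\eps^{-1}M,x,y,t,s)$ converges locally uniformly to some $F^{x,t}(M,y,s)$, and $F-F^{x,t}$ is bounded in $(M,y,s)$, locally uniformly in $(x,t)$.
\item[(O)] Each $\Omega(t)$ is open, bounded and connected. The lateral boundary is a $C^1$ hypersurface with finite normal speed, and the domain lies locally on one side of it. This is understood to hold on a time interval slightly larger than $[0,T]$.
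\end{itemize}

\subsection{Earlier results}\label{s:prev}
Let $\cA$ be the set of symmetric matrices with $\lambda I\leq a\leq\Lambda I$, and put
\[
\cP^+(M):=\max_{a\in\cA}a:M,\qquad\cP^-(M):=\min_{a\in\cA}a:M,\qquad L_a:=\partial_t-a:D^2 .
\]
The words \emph{subsolution} and \emph{supersolution} refer to the equation $\partial_tv=\cP^+(D^2v)$. Thus a classical supersolution satisfies $L_av\geq0$ for all $a\in\cA$. For $\partial_tv=\cP^\pm(D^2v)$ we use the comparison principle, Perron's method, the Krylov--Safonov Harnack inequality and the Evans--Krylov theorem; see \cite{W,IS}. By the last of these, a solution in a backward cylinder of radius $r$ is classical, and
$r|Dv|+r^2(|D^2v|+|\partial_tv|)\leq C\osc v$ in the cylinder of half the size.

The following is all that we take from homogenization theory.

\begin{proposition}[\cite{M}, {\cite[Section 2.2, Theorems 5.1 and 6.1]{Z}}]\label{known}
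Assume (F1)--(F4) and (O).
\begin{enumerate}
\item[(i)] The $u^\eps$ are uniformly bounded and locally equicontinuous in $\Omega_T$. Every subsequential limit $u$ is a viscosity solution of the equation in \eqref{hom}.
\item[(ii)] The difference of two solutions of that equation is a subsolution.
\item[(iii)] $u(X)\to\bar g(z)$ as $X\to z$, for every $z\in\Gamma_T\cup(\Omega(0)\times\{0\})$.
\end{enumerate}
\end{proposition}

In \cite{Z}, part (iii) has the following form. If $X_\eps\to z$ and $\eta>0$, then $\limsup_\eps|u^\eps(X_\eps+Re_\eps)-\bar g(z)|\leq\eta$ for large $R$, where $e_\eps$ is $(\eps\nu,0)$ on $\Gamma_1$, $(\eps^{1/2}\nu,0)$ on $\Gamma_2$, and $(0,\eps)$ on the bottom. To deduce (iii), let $X_k\to z$, and choose $\eps_k$ in the subsequence so small that $|u^{\eps_k}-u(X_k)|<1/k$ within distance $k\eps_k^{1/2}$ of $X_k$.

We need the definition of $\bar g$ only for $F=\cP^+$ and $g=g(y)$, where $\bar F=\cP^+$. On $\Gamma_1$ it is the limit as $y\cdot\nu\to\infty$ of the bounded solution of $\partial_sv=\cP^+(D^2v)$ in $\{y\cdot\nu>0\}\times\R$ with boundary data $g$. On $\Gamma_2$ with $d=1$ it is the same limit with boundary data $g(c_zs\nu)$, where $c_z$ is the normal speed. On the bottom it is the large-time limit of the solution with initial data $g$.

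\subsection{Boundary estimates}
Apply Whitney's extension theorem \cite[Chapter VI]{St} to the $1$-jet on the lateral boundary whose value is $0$ and whose gradient is the space-time normal with spatial part $\nu$. Truncate the result smoothly at a small height. This gives a \emph{regularized distance} $\delta\in C^1(\overline{\Omega_T})$, smooth off the lateral boundary and comparable to the distance from it, such that
\begin{equation}\label{dist}
|D\delta|\leq2,\quad\delta|\partial_t\delta|\leq1,\qquad
|D\delta|\to1\ \text{ and }\ \delta|D^2\delta|\to0\ \text{ as }\delta\to0 .
\end{equation}
Near the boundary $\delta$ is the restriction of a $C^1$ function on $\R^{d+1}$. For $a\in\cA$,
\begin{equation}\label{sqrt}
L_a\delta^{1/2}=\tfrac14\delta^{-3/2}\big(aD\delta\cdot D\delta+2\delta L_a\delta\big)\geq\tfrac\lambda8\delta^{-3/2}-C\delta^{1/2}.
\end{equation}
Hence $b:=e^{Ct}\delta^{1/2}$ satisfies $L_ab\geq c\delta^{-3/2}$.

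\begin{lemma}\label{bdry}
Let $v\in C(\overline{\Omega_T})$ solve $\partial_tv=\cP^+(D^2v)$ or $\partial_tv=\cP^-(D^2v)$.
\begin{enumerate}
\item[(i)] If $|v|\leq1$ and $v=0$ on $\Delta_r(z)$, where $r^2<t_z$, then $|v|\leq C(\delta/r)^{1/2}$ in $S_{r/2}(z)\cap\Omega_T$.
\item[(ii)] If $v=f$ on $\partial_p\Omega_T$ with $f$ smooth, then $|v-f|\leq C_f\delta^{1/2}$.
\item[(iii)] Let $v\geq0$, $\ell>0$ and $\kappa\in(0,1)$. If $X=(x,t)$ and $Y=(y,s)$ satisfy
\[
\delta(X),\delta(Y)\geq\kappa\ell,\quad|x-y|\leq\ell/\kappa,\quad t\geq\kappa\ell^2,\quad\kappa\ell^2\leq s-t\leq\ell^2/\kappa,
\]
then $v(X)\leq C_\kappa v(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $v$ and $-v$ are subsolutions. For (i), compare them with $\zeta+Cr^{-1/2}b$, where $\zeta\geq0$ vanishes in $S_{r/2}(z)$, equals $1$ on $\partial S_r(z)$, and has $|L_a\zeta|\leq Cr^{-2}$. For (ii), compare them with $\pm f+C_fb$. For (iii), join $X$ to $Y$ by a Harnack chain of bounded length. For small $\ell$ the chain can follow the segment, because $\delta$ is $C^1$. For $\ell$ bounded below it exists by compactness, since the slices are connected.
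\end{proof}

\section{Null Sets and the Comparison Principle}

In this section we identify, for fixed $\lambda,\Lambda$, the boundary sets that the maximum principle ignores. For $f\in C(\partial_p\Omega_T)$, let $H[f]$ be the solution of $\partial_tv=\cP^+(D^2v)$ with data $f$. The map $H$ is monotone and positively homogeneous, and it preserves constants. It is subadditive, since a sum of classical supersolutions is a supersolution.

For $X\in\Omega_T$, let $\fM(X)$ be the set of probability measures $\mu$ on $\partial_p\Omega_T$ such that
\[
\int f\,d\mu\leq H[f](X)\qquad\text{for all }f\in C(\partial_p\Omega_T).
\]
This is the usual representation of a sublinear expectation; compare \cite{DHP}. If $\Psi\in C(\overline{\Omega_T})$ is a supersolution away from finitely many time levels, then comparison gives
\begin{equation}\label{test}
\int\Psi\,d\mu\leq\Psi(X)\qquad\text{for all }\mu\in\fM(X).
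\end{equation}

\begin{lemma}\label{HB}
Let $X\in\Omega_T$.
\begin{enumerate}
\item[(i)] If continuous functions $f_n$ decrease to a bounded function $f$ on $\partial_p\Omega_T$, then $\lim_nH[f_n](X)=\max_{\mu\in\fM(X)}\int f\,d\mu$.
\item[(ii)] No $\mu\in\fM(X)$ charges the times later than $X$, or the corner $\partial\Omega(0)\times\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is a linear functional below $H[\,\cdot\,](X)$ which agrees with it at $f_n$. It is positive and maps $1$ to $1$, so it is some $\mu_n\in\fM(X)$. Let $\mu\in\fM(X)$ be a weak limit of a subsequence. For each $k$,
\[
\lim_nH[f_n](X)=\lim_n\int f_n\,d\mu_n\leq\int f_k\,d\mu .
\]
Letting $k\to\infty$ gives one inequality in (i), and the other is immediate.

The first claim in (ii) holds because $H[f](X)$ does not depend on later data. For the second, let $s=t+r^2$, $B=32\Lambda$ and $\Psi=e^{Nt}s^{-\lambda/B}e^{-\delta^2/(Bs)}$. Using $|D\delta|\leq2$ we find
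\[
\frac{L_a\Psi}\Psi\geq N+\frac{\delta^2}{2Bs^2}+\frac1{Bs}\big(2aD\delta\cdot D\delta-2\delta L_a\delta-\lambda\big).
\]
By \eqref{dist} the bracket is bounded, and it is nonnegative for small $\delta$. So $\Psi$ is a supersolution for some $N$ independent of $r$. On the corner $\Psi=r^{-2\lambda/B}$, while $\Psi(X)$ stays bounded as $r\to0$. Now apply \eqref{test}.
\end{proof}

\begin{definition}
A Borel set $E\subset\partial_l\Omega_T$ is \emph{$(\lambda,\Lambda)$-null} if $\mu(E)=0$ for all $X\in\Omega_T$ and all $\mu\in\fM(X)$. For compact $K\subset\partial_l\Omega_T$ we put $\omega_K(X):=\max_{\mu\in\fM(X)}\mu(K)$.
\end{definition}

Countable unions of null sets are null, and a Borel set is null if all its compact subsets are. Rescaling time multiplies $\lambda$ and $\Lambda$ by the same factor, and preserves nullity and parabolic dimension.

\begin{theorem}\label{comp}
Let $E\subset\partial_l\Omega_T$ be a Borel set.
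\begin{enumerate}
\item[(i)] Suppose $E$ is $(\lambda,\Lambda)$-null. If $w$ is a bounded subsolution and $\limsup w\leq0$ at every point of $(\partial_l\Omega_T\setminus E)\cup(\Omega(0)\times\{0\})$, then $w\leq0$.
\item[(ii)] Otherwise $E$ contains a compact set $K$ that is not null. For any such $K$, the function $\omega_K$ solves $\partial_tv=\cP^+(D^2v)$, tends to $0$ at every point of $\partial_p\Omega_T\setminus K$, and satisfies $\sup\omega_K=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $w^*(z):=\limsup_{X\to z}w(X)$ on $\partial_p\Omega_T$, and take continuous $f_n\downarrow w^*$. Then $w\leq H[f_n]$ by comparison. By Lemma \ref{HB}, $w(X)\leq\int w^*d\mu\leq0$ for some $\mu\in\fM(X)$.

(ii) Take continuous $f_n\downarrow\one_K$. Then $H[f_n]\downarrow\omega_K$, so $\omega_K$ is a solution and vanishes on the boundary off $K$. Let $S=\sup\omega_K\in(0,1]$. By comparison $\omega_K/S\leq H[f_n]$ for all $n$, and hence $S=1$.
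\end{proof}

\section{Thin Sets and Null Sets}

This section is devoted to the following characterization.

\begin{theorem}\label{thin}
A Borel subset of $\partial_l\Omega_T$ is thin if and only if it is $(\lambda,\Lambda)$-null for all $0<\lambda\leq\Lambda$.
\end{theorem}

Each direction requires a lemma.

\subsection{The doubling property}
As in \cite{SY}, we play a fast decay outside a wide paraboloid against a polynomial lower bound inside it.

\begin{lemma}\label{doubling}
Let $X_0=(x_0,t_0)\in\Omega_T$ and $0<t_1<t_2<t_0$. There are $C,r_0>0$ such that
\[
\mu(\Delta_{2r}(z))<C\mu(\Delta_r(z))\qquad\text{whenever }\mu\in\fM(X_0),\ t_1\leq t_z\leq t_2,\ r<r_0 .
\]
\end{lemma}

\begin{proof}
Move the origin to a lateral boundary point at time $t_z-5r^2$ and within spatial distance $Cr^2$ of $z$. In $S_{2r}(z)$ we then have $r^2<t<9r^2$ and $|x|\leq3r$. For $t>0$ put
\[
p=\delta/\sqrt t,\qquad q=|x|/\sqrt t,\qquad s_0=10r^2 .
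\]
Note that $p\leq C(1+q)$. For $\kappa\in(0,1)$ let $W_\kappa=\{t\geq s_0,\ p\geq\kappa,\ q\leq1/\kappa\}$.

\emph{A lower bound.} Take a continuous $f$ with $\one_{\Delta_{r/2}(z)}\leq f\leq\one_{\Delta_r(z)}$, and let $u=-H[-f]$. It solves the $\cP^-$ equation, so $0\leq u\leq1$ and $L_au\leq0$ for all $a$. For each $t>0$ choose a point $Y(t)$ at time $t$ with $p\geq c$ and $q\leq C$. By Lemma \ref{bdry}(i), applied to $1-u$, we may arrange that $u(Y(5r^2))\geq1/2$. By Lemma \ref{bdry}(iii), $u(Y(t'))\geq cu(Y(t))$ for $1.2\leq t'/t\leq2$. Iterating gives $u(Y(t))\geq c(s_0/t)^\gamma$ for $t\geq6r^2$ and some $\gamma>0$. One more application, starting from $Y(0.6t)$, gives
\begin{equation}\label{lower}
u\geq c_\kappa(s_0/t)^\gamma\quad\text{in }W_\kappa ,
\end{equation}
where $\gamma$ does not depend on $\kappa$. Let $\tilde u=u$ for $t\leq s_0$ and $\tilde u=us_0/t$ for $t>s_0$. Then $L_a\tilde u\leq0$ for $t<s_0$, and $L_a\tilde u\leq-us_0/t^2$ for $t>s_0$.

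\emph{An upper barrier.} Let $\Theta=p^{1/2}-q^2/(16\Lambda)$, which is bounded above. By \eqref{sqrt},
\[
tL_a\Theta\geq\frac\lambda8p^{-3/2}-Cp^{1/2}+\frac{q^2}{16\Lambda},\qquad
t|D\Theta|^2\leq\frac2p+\frac{q^2}{32\Lambda^2}.
\]
Therefore
\[
te^{-\Theta}L_ae^\Theta=t(L_a\Theta-aD\Theta\cdot D\Theta)\geq c(p^{-3/2}+q^2)-C_1 .
\]
Set $\beta=\max\{C_1,\gamma+1\}$ and
\[
\Phi=\min\{(t/s_0)^\beta,(s_0/t)^\beta\}\,e^\Theta\quad\text{for }t>0,\qquad\Phi=0\quad\text{for }t\leq0 .
\]
This function is continuous. Fix $\kappa$ so small that $X_0\in W_\kappa$ and $c\kappa^{-3/2}\geq\beta+C_1$. For $t\neq0,s_0$ we then have $L_a\Phi\geq0$ outside $W_\kappa$, and $L_a\Phi\geq-Ct^{-1}(s_0/t)^\beta$ in $W_\kappa$.

By \eqref{lower} there is $N$, independent of $r$ and $z$, such that $\Psi=\Phi-N\tilde u$ is a supersolution for $t\neq0,s_0$ and $\Psi(X_0)<0$. On the boundary, $\Psi\geq c\one_{\Delta_{2r}(z)}-N\one_{\Delta_r(z)}$. The claim follows from \eqref{test}.
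\end{proof}

\subsection{Adjoint solutions generated by a measure}
Take nonnegative functions $\phi\in C_c^\infty((0,\infty))$ and $\varphi\in C_c^\infty(\R^{d-1})$, with $\int\phi>0$ and $\int\varphi=1$. When $d=1$, omit $\varphi$. Put
\[
\psi(\sigma):=-2\sigma\phi(\sigma)-4\sigma^2\phi'(\sigma).
\]
For $x_d>0$ write $y=x_d$, $\theta=(\theta',1)=x/y$ and $\sigma=t/y^2$, and define
\[
\mathsf r(X):=y^{-d}\varphi(\theta')\psi(\sigma),\qquad
\mathsf m(X):=y^{-d}\varphi(\theta')\phi(\sigma)\,\theta\otimes\theta .
\]
Both kernels are zero for $x_d\leq0$.

Let $z_0\in\partial_l\Omega_T$. As $\cP^+$ is rotation invariant, we may assume $\nu(z_0)=e_d$. Choose a small $y_0$, and a neighbourhood $V\subset\partial_l\Omega_T$ of $z_0$ with diameter less than $y_0/2$. We may assume that for $z\in\overline V$ the cone
\[
z+\{0<y\leq y_0,\ \theta'\in\supp\varphi,\ \sigma\in\supp\phi\}
\]
lies in $\Omega_T$, and that $\delta$ is comparable to $y$ on it. For a finite measure $\mu$ on $V$ let
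\[
\mathsf R(X):=\int_V\mathsf r(X-z)\,d\mu(z),\qquad\mathsf M(X):=\int_V\mathsf m(X-z)\,d\mu(z).
\]

\begin{lemma}\label{adjoint}
Suppose that $\mathsf R>0$ and $\mathsf M/\mathsf R\in\cA$ at all points of $\Omega_T$ near $z_0$. Then $\mu(K)=0$ for every $(\lambda,\Lambda)$-null compact set $K$ sufficiently close to $z_0$.
\end{lemma}

\begin{proof}
Let $N$ be a ball about $z_0$, of radius less than $y_0/2$, in which the hypothesis holds. Let $K\subset N\cap V$ be compact and null. Take smooth $f_n\downarrow\one_K$ with $0\leq f_n\leq1$ and $f_1$ compactly supported in $N$. Then $v_n:=H[f_n]$ decreases to $\omega_K=0$. So $v_n$, $Dv_n$, $D^2v_n$ and $\partial_tv_n$ tend to $0$ locally uniformly in $\Omega_T$. By Lemma \ref{bdry}(ii) and the interior estimates,
\begin{equation}\label{deriv}
\delta|Dv_n|+\delta^2(|D^2v_n|+|\partial_tv_n|)\leq C_n\delta^{1/2}
\end{equation}
in the cones. Outside $N$ the constant is independent of $n$, by Lemma \ref{bdry}(i).

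The functions $A(y,t)=y^{-1}\phi(t/y^2)$ and $B(y,t)=y^{-1}\psi(t/y^2)$ satisfy
\[
A_{yy}=y^{-3}(2\phi+10\sigma\phi'+4\sigma^2\phi'')=-B_t,\qquad\int A\,dt=y\int\phi .
\]
Fix $z\in V$ and $\theta'\in\supp\varphi$, and let $w(y,t)=v_n(z+(y\theta,t))$. The function
\[
J(y)=J_{n,z,\theta}(y):=\int(A_yw-Aw_y)\,dt
\]
satisfies $J'(y)=\int(Bw_t-Aw_{yy})\,dt$. By \eqref{deriv} and continuity, $J(0^+)=f_n(z)\int\phi$. Also $w_{yy}=\theta\otimes\theta:D^2v_n$.

Integrate over $0<y<y_0$, then against $\varphi(\theta')\,d\theta'\,d\mu(z)$, and use $dx=y^{d-1}d\theta'dy$. We obtain
\begin{multline*}
\int\phi\int_Vf_n\,d\mu=\int_V\int\varphi(\theta')J_{n,z,\theta}(y_0)\,d\theta'd\mu(z)\\
-\int_V\int_{\{x_d-(x_z)_d<y_0\}}\big(\mathsf r(X-z)\,\partial_tv_n-\mathsf m(X-z):D^2v_n\big)\,dX\,d\mu(z).
\end{multline*}
The last integral converges absolutely, because
\[
\int_{\{x_d-(x_z)_d<y_0\}}(|\mathsf r|+|\mathsf m|)(X-z)\,\delta^{-3/2}dX\leq C\int_0^{y_0}y^{-1/2}dy .
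\]
For $X\in N$ the truncation at $y_0$ has no effect. So the part of the last integral over $N$ is
\[
\int_{N\cap\Omega_T}(\mathsf R\,\partial_tv_n-\mathsf M:D^2v_n)\,dX\geq\int_{N\cap\Omega_T}\mathsf R\,\big(\partial_tv_n-\cP^+(D^2v_n)\big)\,dX=0 .
\]
The part outside $N$ tends to $0$ by dominated convergence. Finally $J_{n,z,\theta}(y_0)\to0$ uniformly, since it involves only a compact subset of $\Omega_T$. Thus $\mu(K)\leq\int_Vf_n\,d\mu\to0$.
\end{proof}

The scalar kernel $\mathsf r$ cannot be chosen nonnegative. We now make its negative part small compared with the doubling constant.

\begin{lemma}\label{kernel}
Suppose $\mu$ is doubling near $z_0$. Then $\phi$ and $\varphi$ can be chosen so that $\mathsf R>0$ and $L^{-1}I\leq\mathsf M/\mathsf R\leq LI$ near $z_0$. Here $L$ depends only on $d$ and the doubling constant.
\end{lemma}

\begin{proof}
Take $\varphi$ supported in $|\theta'|\leq1$ and positive on $|\theta'|\leq1/2$. For small $\tau>0$, take a smooth $k\geq0$ supported in $[\tau,4]$, with $0\leq k'\leq2/\tau$ on $[\tau,2\tau]$ and $k=1$ on $[2\tau,1]$. On $[1,4]$ let $k$ be a fixed nonincreasing function with $k\geq1/4$ and $k'\leq-1/4$ on $[2,3]$. Put $\phi=\sigma^{-1/2}k$. Then $\psi=-4\sigma^{3/2}k'$, so
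\[
-C\sqrt\tau\leq\psi\leq C,\qquad0\leq\phi\leq\tau^{-1/2},\qquad\phi,\psi\geq c\ \text{ on }[2,3].
\]

Near $z_0$ the domain is $\{x_d>h(x',t)\}$, where $|Dh|$ is as small as we wish. For $X\in\Omega_T$ near $z_0$, let $\ell=x_d-h(x',t)$, and let $\hat X$ be the boundary point below $X$. Let $y,\theta,\sigma$ be the coordinates of $X-z$. If $z\in V$ contributes to $\mathsf R(X)$ or $\mathsf M(X)$, then $|y-\ell|\leq\ell/100$ and $z\in\Delta_{3\ell}(\hat X)$.

Given a unit vector $e$, choose $\theta_0'$ with $|\theta_0'|\leq1/4$ and $|(\theta_0',1)\cdot e|\geq1/4$. Let $\Delta'$ be the surface ball of radius $\ell/100$ centred at the boundary point over $(x'-\ell\theta_0',\,t-\frac52\ell^2)$. For $z\in\Delta'$ we have $|\theta'|\leq1/2$, $\sigma\in[2,3]$ and $|\theta\cdot e|\geq1/8$. By doubling, $\mu(\Delta')\geq c\mu(\Delta_{3\ell}(\hat X))$. With $m=\ell^{-d}\mu(\Delta_{3\ell}(\hat X))$ it follows that
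\[
(c-C\sqrt\tau)m\leq\mathsf R(X)\leq Cm,\qquad cm\leq\mathsf M(X)e\cdot e\leq C\tau^{-1/2}m .
\]
The constants depend only on $d$ and the doubling constant. It remains to fix $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Suppose a doubling measure $\mu$ charges $E$. Choose a compact $K\subset E$ with $\mu(K)>0$, and $z_0$ in the support of $\mu|_K$. By Lemmas \ref{adjoint} and \ref{kernel}, $K$ is not $(L^{-1},L)$-null.

Conversely, suppose a compact $K\subset E$ is not $(\lambda,\Lambda)$-null. Extend the domain to a slightly larger time interval. This does not change $\omega_K$ in $\Omega_T$, and by Harnack's inequality $\omega_K(X_0)>0$ at some $X_0$ later than $T$. Take $\mu\in\fM(X_0)$ with $\mu(K)>0$, and apply Lemma \ref{doubling} in the extended domain with $[t_1,t_2]=[0,T]$. Every small ball $\Delta_r(z)$ of $\partial_l\Omega_T$ contains a full ball of radius $r/2$ of the extended boundary. So the restriction of $\mu$ to $\partial_l\Omega_T$ is doubling at small radii, and at all radii by compactness. Hence $E$ is not thin.
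\end{proof}

\subsection{Examples of thin sets}
Locally we identify the lateral boundary with an open subset of $\R^{d-1}\times\R$, using graph coordinates $(x',t)$.

\begin{lemma}\label{porous}
A $C^2$ submanifold of positive codimension in graph coordinates is thin. So is the zero set of a smooth function of $(x',t)$ which vanishes nowhere to infinite order.
\end{lemma}

\begin{proof}
It is enough to treat a hypersurface $E$. Let $z\in E$ be the origin, and let $(n',n_t)$ be the normal there. For small $r$ the ball $\Delta_r(z)$ contains a ball of radius $cr$ that misses $E$. If $n'\neq0$, centre it at $(rn'/(2|n'|),0)$. If $n'=0$, then $|t|\leq C|x'|^2$ on $E$, and we centre it at $(0,r^2/2)$. So $z$ is not a density point of $E$ for any doubling measure, and the density theorem \cite[Theorem 1.8]{He} shows that $E$ is thin.

At a zero of order $k$, some derivative of order $k-1$ vanishes and has nonzero gradient. Hence the zero set in the second claim is covered by countably many smooth hypersurfaces.
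\end{proof}

In particular, Theorem \ref{A} applies to every smooth domain in dimension $d\geq2$ whose Gauss map $\nu$ is nowhere constant to infinite order.

\section{The Dimension of Null Sets}

We now fix $\lambda,\Lambda$ and compare nullity with dimension.

\begin{theorem}\label{dim}
A Borel set $E\subset\partial_l\Omega_T$ is $(\lambda,\Lambda)$-null if
\[
\dim_{\cP}E<\max\big\{(d+1)\lambda/\Lambda,\ d+1-C_d(1-\lambda/\Lambda)^2\big\}.
\]
\end{theorem}

\begin{proof}
We may assume that $E$ is compact. Fix $X_0\in\Omega_T$ and $\mu\in\fM(X_0)$. All surface balls below are small and lie near $E$.

\emph{The first bound.} We multiply the Gaussian barrier of \cite{Z} by a power of $\delta$. Let $0<\sigma<\lambda/\Lambda$ and $\Lambda'>\Lambda$, and put
\[
\beta=\frac{2\Lambda\sigma+d\lambda}{2\Lambda'},\qquad\alpha=2\beta-\sigma .
\]
Since $\alpha$ can be taken arbitrarily close to $(d+1)\lambda/\Lambda$, it suffices to show that $\mu(\Delta_r(z))\leq Cr^\alpha$.

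Choose the origin as in Lemma \ref{doubling}, and let $\Phi=\delta^\sigma t^{-\beta}e^{-|x|^2/(4\Lambda't)}$ for $t>0$. With $P=\sigma D\delta/\delta$ and $Q=x/(2\Lambda't)$,
\[
\frac{L_a\Phi}\Phi=\frac{\sigma L_a\delta}\delta+\frac{\sigma aD\delta\cdot D\delta}{\delta^2}-\frac\beta t+\frac{\Tr a}{2\Lambda't}+\Lambda'|Q|^2-a(P-Q)\cdot(P-Q).
\]
Given $\eta>0$, there is $r_1>0$, independent of $r$ and $z$, such that in $S_{2r_1}(0)\cap\{t>0\}$ we have
\[
\big||D\delta|-1\big|+\delta+\delta|L_a\delta|\leq\eta,\qquad x\cdot D\delta\geq\delta-\eta|x|-Ct .
\]
The last inequality gives $2\Lambda P\cdot Q\geq\Lambda\sigma/(\Lambda't)-C\eta(|Q|^2+\delta^{-2})$. Using $\lambda I\leq a\leq\Lambda I$ and the choice of $\beta$, we obtain for small $\eta$
\[
\frac{L_a\Phi}\Phi\geq\frac{\sigma(\lambda-\Lambda\sigma)-C\eta}{\delta^2}+(\Lambda'-\Lambda-C\eta)|Q|^2\geq\frac c{\delta^2}.
\]

Let $\chi$ be a cutoff for $S_{r_1}(0)$ in $S_{2r_1}(0)$. Then $L_a(\chi\Phi)\geq\chi L_a\Phi-C/\delta$. So $\tilde\Phi=\chi\Phi+Cb$ is a supersolution for $t>0$, and in $S_{2r}(z)$ it satisfies
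\[
r^\alpha L_a\tilde\Phi\geq cr^{-\sigma}\delta^{\sigma-2}\geq cr^{-2}.
\]
Let $\zeta$ be a cutoff for $S_r(z)$ in $S_{2r}(z)$ with $|L_a\zeta|\leq Cr^{-2}$. Then $H[\zeta]=0$ for $t\leq r^2$, and comparison gives $H[\zeta]\leq\zeta+Cr^\alpha\tilde\Phi$ afterwards. Hence $\mu(\Delta_r(z))\leq H[\zeta](X_0)\leq Cr^\alpha$.

\smallskip

\emph{The second bound.} We use weighted energy estimates of the type developed in \cite{KK}. Rescale time so that $\lambda=1$, and put $\kappa=\Lambda-1$. Let $\gamma\in(0,1/2]$.

Let $A$ be a union of $n$ surface balls of radius $r$, and let $A'$ be the union of the concentric cylinders of radius $3r$. Take a smooth $\zeta$ with $\one_A\leq\zeta\leq\one_{A'}$ and $|\partial_t\zeta|+|D^2\zeta|\leq Cr^{-2}$. Put $w=H[\zeta]-\zeta$ and $G=\partial_tw-\Delta w$. Then
\begin{equation}\label{G}
|G|\leq\sqrt d\,\kappa|D^2w|+Cr^{-2}\one_{A'},
\end{equation}
with the Frobenius norm. The function $w$ vanishes near $t=0$, and by Lemma \ref{bdry}(ii),
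\[
|w|+\delta|Dw|+\delta^2(|D^2w|+|\partial_tw|)\leq C_\zeta\delta^{1/2}.
\]
Therefore the integrals over $\Omega_T$ below converge, and integration by parts leaves no terms on the lateral boundary.

Let $\rho=e^{-Nt}\delta^{1-\gamma}$. By \eqref{dist} we can fix $N\geq0$, depending on $\gamma$ and the domain, so that $-\partial_t\rho-\Delta\rho\geq\frac\gamma4\rho\delta^{-2}$. Multiply $(\partial_t-\Delta)w^2=2wG-2|Dw|^2$ by $\rho$, integrate, and use Young's inequality. This gives
\begin{equation}\label{E1}
\frac\gamma8\int\rho\delta^{-2}w^2+2\int\rho|Dw|^2\leq\frac8\gamma\int\rho\delta^2G^2 .
\end{equation}
Next test $(\partial_t-\Delta)Dw=DG$ with $\rho\delta^2Dw$, moving one derivative off $G$. By \eqref{dist}, $|D(\rho\delta^2)|\leq6\rho\delta$ and $\partial_t(\rho\delta^2)\leq3\rho$. Hence
\[
\int\rho\delta^2|D^2w|^2\leq C_d\int\rho\,(|Dw|^2+\delta^2G^2).
\]
Together with \eqref{G} and $|A'|\leq Cnr^{d+2}$, this yields
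\[
\int\rho\delta^2G^2\leq C_d'\kappa^2\int\rho\,(|Dw|^2+\delta^2G^2)+Cnr^{d+1-\gamma}.
\]
Suppose that $\gamma\geq8C_d'\kappa^2$. Then $\int\rho\delta^2G^2\leq\frac\gamma4\int\rho|Dw|^2+Cnr^{d+1-\gamma}$, and \eqref{E1} gives $\int\rho\delta^{-2}w^2\leq Cnr^{d+1-\gamma}$. Harnack's inequality bounds $H[\zeta](X_0)$ by the infimum of $w$ on a fixed later interior cylinder. So
\[
\mu(A)\leq H[\zeta](X_0)\leq C(nr^{d+1-\gamma})^{1/2}.
\]

If $\dim_{\cP}E<\alpha<d+1-\gamma$, then for every $k_0$ we can cover $E$ by surface balls of radii $2^{-k}$, $k\geq k_0$, with at most $2^{k\alpha}$ balls of each radius. Thus
\[
\mu(E)\leq C\sum_{k\geq k_0}2^{-k(d+1-\gamma-\alpha)/2}\longrightarrow0\qquad\text{as }k_0\to\infty .
\]
This proves the second bound when $\kappa\leq c_d$, where $\kappa$ is comparable to $1-\lambda/\Lambda$. For larger $\kappa$ the bound is vacuous once $C_d$ is enlarged.
\end{proof}

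For the opposite direction we insert a classical singular doubling measure into Lemma \ref{adjoint}.

\begin{proposition}\label{small}
Let $U\subset\{x_d=1\}$ be a nonempty open part of $\partial_l\Omega_T$ on which $\nu=e_d$. Then $U$ contains a compact set $K$ that is not $(\lambda,\Lambda)$-null and has
\[
\dim_{\cP}K\leq d+1-c_d(1-\lambda/\Lambda)^2 .
\]
Given $\alpha>0$, we can also arrange $\dim_{\cP}K<\alpha$ if $\Lambda/\lambda$ is large in terms of $\alpha$ and $d$.
\end{proposition}

\begin{proof}
For $p=\frac13-\eta\in(0,\frac13]$, let $\mu_p$ be the $1$-periodic measure on $\R$ that gives the thirds of each triadic interval the fractions $p,1-2p,p$ of its mass. Adjacent triadic intervals of equal length have mass ratio at most $(1-2p)/p$, so $\mu_p$ is doubling. Put
\[
h(p)=-\frac{2p\log p+(1-2p)\log(1-2p)}{\log3}.
\]
Then $h(p)\leq1-c\eta^2$, and $h(p)\to0$ as $p\to0$. Let $h>h(p)$. By the law of large numbers and Egorov's theorem, every interval contains a compact set $K_0$ with $\mu_p(K_0)>0$ and upper box dimension at most $h$.

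Rescale time so that $\lambda+\Lambda=2$, and let $\mu=dx'\otimes\mu_p$. Fix $\phi$ supported in $(0,1)$ with $\int\phi=1$ and $\int\sigma\phi=1/6$. Then $\int\psi=6\int\sigma\phi=1$. Fix a radial $\varphi$ with $\int\varphi\,\theta\otimes\theta\,d\theta'=I$. With $y=x_d-1$ we have, near a point $z_0\in U$,
\[
\mathsf R=\frac1y\int\psi\Big(\frac{t-s}{y^2}\Big)d\mu_p(s),\qquad
\mathsf M=\frac1y\int\phi\Big(\frac{t-s}{y^2}\Big)d\mu_p(s)\,I .
\]

Let $\mu^{(k)}$ be the average of $\mu_p$ over the triadic intervals of length $3^{-k}$. Choose $n$ with $3^{-n-1}<y^2\leq3^{-n}$, and let $m$ be the density of $\mu^{(n)}$ at $t$. The interval $[t-y^2,t]$ is covered by two adjacent intervals of generation $n$. If $\mu_p$ is replaced by $\mu^{(n)}$, both integrals equal $(1+O(\eta))y^2m$ for small $\eta$.

For $k\geq n$, the measure $\mu^{(k+1)}-\mu^{(k)}$ has zero mass on each interval $J$ of generation $k$, and its total variation there is $O(\eta)\mu_p(J)$. As $\phi$ and $\psi$ are Lipschitz, it changes each integral by $O(\eta3^{n-k})y^2m$. Summing over $k$ gives $\mathsf R>0$ and $\mathsf M/\mathsf R=(1+O(\eta))I$, with absolute constants.

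Thus $\mathsf M/\mathsf R\in\cA$ if $\eta$ is a small absolute multiple of $\Lambda-\lambda$. By Lemma \ref{adjoint}, the product $K$ of a small closed ball in $x'$ and a set $K_0$ in time, both placed near $z_0$, is not null. It has $\dim_{\cP}K\leq d-1+2h$. Since $\Lambda-\lambda\geq1-\lambda/\Lambda$, the first claim follows.

For the second claim, rescale time so that $\lambda\Lambda=1$, and let $\mu$ be the product of $d$ copies of $\mu_p$. This measure is doubling for the parabolic distance. By Lemmas \ref{adjoint} and \ref{kernel}, a product of $d$ sets $K_0$ near $z_0$ is not null if $\Lambda\geq L(p,d)$. Its dimension is at most $(d+1)h$, which is less than $\alpha$ for small $p$ and $h$.
\end{proof}

\section{Failure of Homogenization}

In this section we turn a set that is not null into a domain in which $u^\eps$ diverges. We first fix a smooth reference domain $\Omega^0_T$. If $d=1$, let $\Omega^0(t)=(1,2+t)$. If $d\geq2$, let $\Omega^0_T$ be the cylinder over a smooth bounded convex domain in $\{x_d>1\}$ whose boundary contains the disk $\{|x'|\leq1,\ x_d=1\}$ and no segments outside it. Let
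\[
U:=\{|x'|<1,\ x_d=1,\ 0<t<T\}.
\]
By Lemma \ref{porous}, the exceptional set of $\Omega^0_T$ is thin outside $U$.

\begin{theorem}\label{fail}
Let $K\subset U$ be compact and not $(\lambda,\Lambda)$-null in $\Omega^0_T$. Then there is a $C^\infty$ domain $\Omega_T\supset\Omega^0_T$ such that $K\subset\Sigma$, the set $\Sigma\setminus K$ is thin, and \eqref{eps} does not homogenize for $F=\cP^+$ and $g=\cos^2(\pi y_d)$.
\end{theorem}

\begin{proof}
\emph{The domains.} Write $U\setminus K$ as a union of closed Whitney cubes $Q_j$ in the variables $(x',t)$, with disjoint interiors. Let $h_j$ be smooth on $\R^d$, positive and real analytic inside $Q_j$, and zero elsewhere. For constants $c_j>0$ to be chosen, put
\[
h=\sum_jc_jh_j,\qquad h^n=\sum_{j\leq n}c_jh_j .
\]
We require $\|c_jh_j\|_{C^j}\leq2^{-j}$, so that $h$ is smooth. Define $\Omega_T$ and $\Omega^n_T$ by moving the face $U$ to $x_d=1-h$ and $x_d=1-h^n$ respectively.

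Inside a perturbed cube, the exceptional points lie in countably many level sets of the nonconstant analytic map $Dh$, or in $\{h'=0\}$ when $d=1$. These sets and the faces of the cubes are thin by Lemma \ref{porous}. So $\Sigma\setminus K$ is thin. On $K$ the function $h$ vanishes with its first derivatives, so $K\subset\Sigma$. Likewise, the exceptional set of $\Omega^n_T$ is the union of a thin set and the flat open set $U_n:=U\setminus\bigcup_{j\leq n}Q_j$.

\emph{A bound on $\bar g$.} There is $m\in(0,1)$, depending only on $d,\lambda,\Lambda$, such that $\bar g\leq m$ in all these domains. To see this, recall the description of $\bar g$ in Section \ref{s:prev}. On $\Gamma_1$ we have $\nu\neq\pm e_d$. A rotation and a parabolic dilation then reduce the half-space problem to a single one, whose data is $\cos^2$ of a tangential variable. The set $\Gamma_2$ is empty for $d\geq2$. For $d=1$, a dilation reduces the data on $\Gamma_2$ to $\cos^2(\pi s)$. Together with the bottom problem, we have at most three fixed periodic problems with nonconstant data in $[0,1]$. By the strong maximum principle, each of their limits is less than $1$.

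\emph{The first sequence.} Fix $m<m_1<m_2<1$. By Theorem \ref{comp}(ii), there is $X_0\in\Omega^0_T$ with $\omega_K(X_0)>m_2$, where $\omega_K$ is computed in $\Omega^0_T$. For $\eps=1/k$ we have $u^\eps\geq0$ in $\Omega_T$ and $u^\eps=1$ on $K$. Hence $u^\eps\geq\omega_K$ in $\Omega^0_T$, and
\begin{equation}\label{high}
u^{1/k}(X_0)>m_2\qquad\text{for every }k\in\mathbb N ,
\end{equation}
whatever the constants $c_j$ are.

\emph{The second sequence.} Suppose $c_1,\dots,c_n$ have been chosen, and let $u^\eps_n$ be the solution in $\Omega^n_T$. For $\eps=1/(k+\frac12)$ its data vanishes on $U_n$. Let $u$ be a subsequential limit as $k\to\infty$. It tends to $0$ on $U_n$ by Lemma \ref{bdry}(i). By Proposition \ref{known}, its boundary values are at most $m$ on $\Gamma_T$ and on the bottom. The remaining lateral points form a thin set, so $u\leq m$ by Theorems \ref{thin} and \ref{comp}. We can therefore choose $\eps_n<1/n$ with $u^{\eps_n}_n(X_0)<m_1$.

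Our domains are uniformly smooth. So, with $\eps_n$ fixed, $u^{\eps_n}$ has a modulus of continuity on $\overline{\Omega_T}$ that does not depend on the later $c_j$. Comparison in $\Omega^n_T\subset\Omega_T$ then shows that $u^{\eps_n}(X_0)<m_1$, provided $\|h-h^n\|_\infty$ is small enough. We impose this on all the later $c_j$ and continue inductively. In the resulting domain $u^{\eps_n}(X_0)<m_1$ for every $n$. By \eqref{high}, $u^\eps(X_0)$ does not converge.
\end{proof}

\begin{remark}
Take $\lambda=\Lambda$, and let $K$ be nowhere dense with positive measure. Lemma \ref{adjoint}, applied as in Proposition \ref{small} with $p=1/3$, shows that $K$ is not null. We obtain a smooth domain in which $\Gamma_T$ is dense and the heat equation does not homogenize. So density of $\Gamma_T$, which is the hypothesis for linear operators in \cite[Theorem B]{Z}, does not by itself give convergence. That theorem is not used here.
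\end{remark}

\section{Well-Posedness and Conclusions}

We first record the exact criterion for fixed ellipticity constants.

\begin{theorem}\label{fixed}
Assume (O) and fix $0<\lambda\leq\Lambda$. Problem \eqref{hom} has exactly one bounded solution for all $F,g$ satisfying (F1)--(F4) with these constants if and only if $\Sigma$ is $(\lambda,\Lambda)$-null. In that case $u^\eps$ converges locally uniformly to this solution.
\end{theorem}

\begin{proof}
The set $\Sigma$ is Borel. By Proposition \ref{known}, subsequential limits of $u^\eps$ exist and solve \eqref{hom}. If $\Sigma$ is null, Proposition \ref{known}(ii) and Theorem \ref{comp}(i) show that any two bounded solutions agree. Hence the whole family converges.

If $\Sigma$ is not null, take $F=\cP^+$ and $g=0$, so that $\bar F=\cP^+$ and $\bar g=0$. With $K\subset\Sigma$ as in Theorem \ref{comp}(ii), the functions $0$ and $\omega_K$ are distinct bounded solutions of \eqref{hom}.
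\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Theorems \ref{thin} and \ref{fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A union of two null sets is null, so the lower bound follows from Theorems \ref{thin}, \ref{dim} and \ref{fixed}. The upper bound and the limit as $\lambda/\Lambda\to0$ follow by applying Theorem \ref{fail} to the sets of Proposition \ref{small}. If $\lambda<\Lambda$, the set $K$ has parabolic dimension less than $d+1$, and so it has zero surface measure. Surface measure is doubling, so the thin set $\Sigma\setminus K$ has zero surface measure as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tame}]
Suppose that no open part of $\partial_l\Omega_T$ lies in a stationary hyperplane with rational normal. This condition is invariant under translations, so by Theorem \ref{A} it suffices to show that $\Sigma$ is thin.

In the subanalytic case, write the boundary locally as $x_d=h(x',t)$ in rotated coordinates. There $\Sigma$ is contained in the union of the sets
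\[
\partial\{Dh=p\}\cup\{Dh=p,\ \partial_th=0\},
\]
where $p$ runs over the countably many slopes of rational hyperplanes. Each of these sets is subanalytic and has empty interior. So it is a locally finite union of $C^2$ submanifolds of positive codimension \cite{DM}, and it is thin by Lemma \ref{porous}. In the convex case, each rational normal is attained on a face of dimension at most $d-2$, and Lemma \ref{porous} applies again.

Conversely, suppose that an open part $U$ of $\partial_l\Omega_T$ lies in $\{\xi\cdot x=\beta\}$ with $\xi\in\Z^d\setminus\{0\}$. After a translation, $\beta\neq0$. Take $F(M)=\Tr M$ and $g=\zeta(x,t)\cos(2\pi\xi\cdot y)$, where $\zeta$ is smooth and its restriction to $\partial_p\Omega_T$ is nonzero and supported in $U$. Then $u^\eps=\cos(2\pi\beta/\eps)\,u$ for a fixed $u\not\equiv0$, and this does not converge.

Finally, let $d\geq2$ and let the lateral boundary be real analytic. If an open part of it lay in a stationary hyperplane, then so would a whole component. This is impossible, because the time slices of a component are compact hypersurfaces without boundary.
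\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} G. Barles and E. Mironescu, \emph{On homogenization problems for fully nonlinear equations with oscillating Dirichlet boundary conditions}, Asymptot. Anal. 82 (2013); arXiv:1205.4496.

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem{CFK} L. Caffarelli, E. Fabes and C. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. 30 (1981), 917--924.

\bibitem{DHP} L. Denis, M. Hu and S. Peng, \emph{Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths}, Potential Anal. 34 (2011), 139--161.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{FaK} E. Fabes and C. Kenig, \emph{Examples of singular parabolic measures and singular transition probability densities}, Duke Math. J. 48 (1981), 845--856.

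\bibitem{F} W. M. Feldman, \emph{Homogenization of the oscillating Dirichlet boundary condition in general domains}, J. Math. Pures Appl. 101 (2014), 599--622.

\bibitem{FK} W. M. Feldman and I. C. Kim, \emph{Continuity and discontinuity of the boundary layer tail}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 1017--1064.

\bibitem{He} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{An introduction to fully nonlinear parabolic equations}, Lecture Notes in Math. 2086, Springer, 2013, 7--88.

\bibitem{KW} R. Kaufman and J.-M. Wu, \emph{An example on highly singular parabolic measure}, Ann. Probab. 16 (1988), 1821--1831.

\bibitem{KK} K.-H. Kim and N. V. Krylov, \emph{On the Sobolev space theory of parabolic and elliptic equations in $C^1$ domains}, SIAM J. Math. Anal. 36 (2004), 618--642.

\bibitem{M} C. Marchi, \emph{Homogenization for fully nonlinear parabolic equations}, Nonlinear Anal. 60 (2005), 411--428.

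\bibitem{ORS} T. Ojala, T. Rajala and V. Suomala, \emph{Thin and fat sets for doubling measures in metric spaces}, Studia Math. 208 (2012); arXiv:1103.5871.

\bibitem{SY} M. V. Safonov and Y. Yuan, \emph{Doubling properties for second order parabolic equations}, Ann. of Math. 150 (1999), 313--327.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{VM} R. B. Verma and M. Mallick, \emph{Exceptional boundary sets for solutions of fully nonlinear parabolic PDEs}, arXiv:2406.03481.

\bibitem{W} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations I, II}, Comm. Pure Appl. Math. 45 (1992), 27--76 and 141--178.

\bibitem{Wu1} J.-M. Wu, \emph{An example on null sets of parabolic measures}, Proc. Amer. Math. Soc. 107 (1989), 949--961.

\bibitem{Wu2} J.-M. Wu, \emph{Null sets for doubling and dyadic doubling measures}, Ann. Acad. Sci. Fenn. Ser. A I Math. 18 (1993), 77--91.

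\bibitem{Z} Y. P. Zhang, \emph{On homogenization problems with oscillating Dirichlet conditions in space-time domains}, arXiv:1703.06242.

\end{thebibliography}

\end{document}
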